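# Optimal estimation of high-dimensional Gaussian mixtures in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of a mixture of $k$ unit-covariance Gaussians in $\mathbb R^d$, with no separation condition and no lower bound on the weights. For fixed $k$ and bounded centers, the minimax Hellinger rate is $\sqrt{d/n}$. Doss, Wu, Yang and Zhou asked whether a proper estimator can attain it in polynomial time when $k\ge3$, where their efficient procedure gives $(d/n)^{1/4}$. We answer this question affirmatively, with an estimator that costs $O(nd^2+n\log n)$ operations. For arbitrary centers, its total variation risk is of order at most $k\sqrt{d/n}+(Ck)^{5k}/\sqrt n$. The estimator also attains the minimax Wasserstein rate adaptively in the number of separated components, which settles a second question of the same authors. Finally, a lower bound for low-degree tests gives evidence that efficient procedures need both the factor $k$, up to a logarithm, and a restriction on the centers for the Hellinger result.

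## 1. Introduction

Gaussian location mixtures are a basic model for a population made of several unobserved groups. A mixture with $k$ components in $\mathbb R^d$ has about $kd$ parameters, so one hopes to estimate its density to accuracy $\varepsilon$ from about $kd/\varepsilon^2$ observations. Up to logarithmic factors this is possible in total variation [2], by an exhaustive search whose cost is exponential in $d$. We ask whether the optimal dependence on $d$ and $\varepsilon$ survives when the estimator must be computed efficiently. We require it to be *proper*, that is, itself a mixture with at most $k$ components.

We first review what is known. In one dimension, Heinrich and Kahn [12] found the minimax rate for the mixing distribution, and Wu and Yang [19] attained it efficiently by a method of moments. Ohn and Lin [16] turned the moment comparison inequalities of [19] into tests. They obtained Bayesian procedures that adapt to the separation of the components and to their possibly growing number.

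In high dimensions, Acharya, Jafarpour, Orlitsky and Suresh [1] gave a proper spectral algorithm that uses order $d/\varepsilon^4$ observations for fixed $k$, up to logarithms. Doss, Wu, Yang and Zhou [9] proved that, for fixed $k$ and bounded centers, the minimax Hellinger rate is $\sqrt{d/n}$. They attained it efficiently for $k=2$. For $k\ge3$ they obtained $(d/n)^{1/4}$ in time $n^{O(k)}$, and posed attainment of the optimal rate in polynomial time as an open problem. They also determined the worst-case Wasserstein rate, and left adaptation to separation open.

Later algorithms have improved the dependence on $k$. Diakonikolas and Kane [6] developed implicit computations with high-order moment tensors. Do and Dao [8] recently gave an improper learner for arbitrary centers whose sample size and cost are polynomial in $d$, $k$ and $1/\varepsilon$. These results aim at a polynomial sample size rather than the minimax one. To our knowledge, both questions of [9] have remained open.

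Our argument shares a principle with the tests of [16]: between two $k$-component mixtures, the loss is controlled by a fixed family of linear statistics, which can be estimated at the parametric rate. We prove such a comparison for mixtures with *vector-valued* weights and use it to find a subspace. Our contributions are as follows.

1. We construct a subspace of dimension at most $3k$ such that, for fixed $k$, projecting the centers onto it changes the density by $O(\sqrt{d/n})$ (Theorem 2.1).
2. We obtain an efficient proper estimator with the optimal total variation rate for arbitrary centers (Theorem 2.2), and the optimal Hellinger rate for bounded centers (Theorem 2.3).
3. We determine the minimax Wasserstein rate when $k_0$ components are separated, and show that the same estimator attains it adaptively (Theorem 2.4).
4. We prove a lower bound for low-degree tests that matches our bounds for arbitrary centers up to logarithmic factors (Theorem 3.1).

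Section 2 describes the estimator and its rates. Section 3 presents the lower bound. All proofs are in Appendix A.

## 2. Main results

### 2.1. Notation

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. The orthogonal projection onto a subspace $V$ is $\Pi_V$, and $\Pi_V^\perp=I-\Pi_V$. In any dimension, $\phi$ is the standard normal density and $\Phi_a=N(a,I)$.

For distributions with densities $p$ and $q$, let $\mathrm{TV}=\frac12\|p-q\|_1$ and $H^2=\int(\sqrt p-\sqrt q)^2$, so that $H^2\le2\,\mathrm{TV}$. The first-order Wasserstein distance is $W_1$. The letter $C$ denotes absolute constants that may change from line to line.

Running times count real arithmetic operations, comparisons and evaluations of standard functions. A $d\times d$ eigendecomposition is charged $O(d^3)$.

### 2.2. Gaussian location mixtures

For $R\in(0,\infty]$, let $\mathcal M_k(R)$ be the set of distributions $\nu=\sum_{j=1}^kw_j\delta_{\theta_j}$ on $\mathbb R^d$ with all $|\theta_j|\le R$. Put
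$$P_\nu=\sum_{j=1}^kw_jN(\theta_j,I_d).$$
Weights may vanish and atoms may coincide, so $k$ is only an upper bound on the number of components. The image of $\nu$ under $\Pi_V$ is denoted by $\nu_V$.

We observe three independent batches, each consisting of $n$ independent draws from $P_\nu$. Splitting one sample in this way affects only constants. We assume $n\ge\max(d,3)$ throughout.

### 2.3. The estimator

Set $h=1/(300k^3)$. Given a subspace of dimension at most $3k$, we choose orthonormal coordinates and partition it into a grid of cubes of side $h$, called *cells*. If $d\le3k$, take $V=\mathbb R^d$ and go directly to Step 3.

**Step 1 (principal components).** For $l=1,2$, let $V_l$ be the span of the $k$ leading eigenvectors of $\sum_iX_iX_i^\top$, computed from batch $l$.

**Step 2 (cell moments).** For each cell $c$ of $V_1$, let $\hat p_c$ be the fraction of batch 2 with $\Pi_{V_1}X_i\in c$. For the occupied cells, define
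$$S=\sum_c\sqrt{\hat p_c},\qquad t_c=\hat p_c+\frac{\sqrt{\hat p_c}}S,\qquad 
\hat G_c=\frac1{n\sqrt{t_c}}\sum_{i:\,\Pi_{V_1}X_i\in c}\Pi_{V_1}^\perp X_i,$$
where the last sum runs over batch 2. Let $V_3$ be the span of the $k$ leading left singular vectors of the matrix $\hat G$ with columns $\hat G_c$. Put $V=V_1+V_2+V_3$.

**Step 3 (fitting).** For each cell $c$ of $V$, let $\hat q_c$ be the fraction of batch 3 with $\Pi_VX_i\in c$. For a mixing distribution $\rho$ on $V$, let $P_\rho(c)$ be the corresponding model probability, and set
$$Q(\rho)=\sum_{c:\,\hat q_c>0}\frac{(P_\rho(c)-\hat q_c)^2}{\sqrt{\hat q_c}}.$$
Let $\hat\nu_R$ minimize $Q$, to within $1/n$, over the members of $\mathcal M_k(R)$ supported on $V$. To bound the running time, we output $\delta_0$ instead if the number of occupied cells exceeds
$$L=k\Big\{2+h^{-1}\big(2\sqrt{3k}+4\sqrt{\log n}\big)\Big\}^{3k}.$$

**Example 1.** Let $u,v$ be orthonormal, and put equal weights on $-u+tv$, $-2tv$ and $u+tv$ for small $t$. The second moment in direction $v$ changes by order $t^2$, so principal components miss $v$ when $t\ll(d/n)^{1/4}$. Yet dropping $v$ changes the density by order $t$. The conditional mean of $\langle v,X\rangle$ given $\langle u,X\rangle$ is also of order $t$, and this is the signal that Step 2 uses.

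**Remark 1.** Step 1 is the usual spectral projection [1, 9, 18]. Step 2 is a reweighted form of sliced inverse regression [15], with the principal components as the response. Conditioning on directions already found is also used for multi-index models [5]. The use of real algebraic geometry to carry out a proper fit follows Li and Schmidt [14].

### 2.4. Convergence rates for the density

We first show that the reduction to $V$ loses little.

**Theorem 2.1.** *For every $\nu\in\mathcal M_k(\infty)$,*
$$\mathsf E\,\mathrm{TV}(P_\nu,P_{\nu_V})\le Ck\sqrt{\frac dn}+\frac{(Ck)^{5k}}{\sqrt n}.$$

The next theorem covers the whole procedure.

**Theorem 2.2.** *For every $R\in(0,\infty]$,*
$$\sup_{\nu\in\mathcal M_k(R)}\mathsf E\,\mathrm{TV}(P_{\hat\nu_R},P_\nu)\le Ck\sqrt{\frac dn}+\frac{(Ck)^{5k}}{\sqrt n}.\tag{2.1}$$
*The estimator $\hat\nu_\infty$ can be computed in time*
$$O(nd^2+nk\log n)+(2k\log n)^{Ck^2}.$$
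*For finite $R$, the last term is multiplied by $(2R+2)^{3k^2}$.*

For fixed $k$, the rate $\sqrt{d/n}$ is optimal, since it is already necessary for a single Gaussian. The bound also permits a growing number of components. Its first term dominates whenever $k$ is at most a small multiple of $\log d/\log\log d$, and then $O(k^2d/\varepsilon^2)$ observations suffice. The running time is not polynomial in $k$.

For bounded centers we obtain the following answer to the question of [9].

**Theorem 2.3.** *Fix $k$ and $R<\infty$. The proper estimator $\hat\nu_R$ is computable in time $O_{k,R}(nd^2+n\log n)$ and satisfies*
$$\sup_{\nu\in\mathcal M_k(R)}\mathsf E\,H(P_{\hat\nu_R},P_\nu)\le C_{k,R}\sqrt{d/n}.$$

This matches the minimax lower bound of [9, Theorem 1.2], with no logarithmic factor.

**Remark 2.** A penalty can play the role of the sample size dependent prior of [16]. Suppose we add $2\sqrt d/n$ to $Q$ for each atom used. Then Theorems 2.2 and 2.3 remain valid, and the estimator has more atoms than $\nu$ with probability at most $(Ck)^{5k}/\sqrt d$. This is verified in Appendix A.2.

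### 2.5. Adaptive rates for the mixing distribution

**Definition 1.** Let $\mathcal M_{k,k_0,\gamma,\omega}(R)$ consist of those $\nu\in\mathcal M_k(R)$ that have $k_0$ atoms, each of mass at least $\omega$, at mutual distances at least $\gamma$.

A distribution that is $k_0$ $(\gamma,\omega)$-separated in the sense of [16, 19] satisfies this condition with $\omega/k$ in place of $\omega$.

**Theorem 2.4.** *Fix $1\le k_0\le k$, $R<\infty$ and $\gamma,\omega>0$, and put*
$$\epsilon_{n,d}=\begin{cases}(d/n)^{1/4}+n^{-1/(4(k-k_0)+2)},&k_0<k,\\ (d/n)^{1/2},&k_0=k.\end{cases}$$
*Then*
$$\sup_{\nu\in\mathcal M_{k,k_0,\gamma,\omega}(R)}\mathsf E\,W_1(\hat\nu_R,\nu)\le C_{k,R,\gamma,\omega}\,\epsilon_{n,d}.$$
*If $\gamma\le R/(2k)$ and $\omega\le1/(2k)$, then $\epsilon_{n,d}$ is the minimax rate over this class.*

The estimator uses none of $k_0$, $\gamma$ and $\omega$. The case $k_0=1$ gives the worst-case rate of [9], and the case $d=1$ gives the rate of [12].

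## 3. Limits of low-degree methods

Two features of (2.1) fall short of exhaustive search. The leading factor is $k$ rather than $\sqrt k$. Also, without a fixed bound on the centers, (2.1) gives $H^2$ only of order $k\sqrt{d/n}$, whereas a standard entropy bound gives $kd\log n/n$ when $R$ is at most polynomial in $n$. The next result indicates a computational reason for both.

**Theorem 3.1.** *Fix $k\ge3$ and $A>1$, and let $d\to\infty$ with $k^2d\le n\le d^A$. For each of the following two cases, there is a prior on $\mathcal M_k(\sqrt r)$ whose support satisfies the stated inequality for large $d$:*

*(a) $r=8\log(2k)$ and $\mathrm{TV}(P_\nu,\Phi_0)\ge\dfrac{k}{C\log k}\sqrt{d/n}$;*

*(b) $r=8\log n$ and $H^2(P_\nu,\Phi_0)\ge\dfrac{k}{C\log n}\sqrt{d/n}$.*

*Moreover, for large $d$, every polynomial $f$ of degree at most $\sqrt d$ in $n$ observations satisfies*
$$|\mathsf E_1f-\mathsf E_0f|\le2^{k^2}\sqrt{\mathsf{Var}_0f}.$$
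*Here $\mathsf E_0$ refers to sampling from $\Phi_0$, and $\mathsf E_1$ to sampling from $P_\nu$ with $\nu$ drawn from the prior.*

An estimator whose error is, with high probability, a small fraction of the distance between $P_\nu$ and $\Phi_0$ would distinguish these hypotheses. The theorem shows that no low-degree polynomial separates them by a growing number of standard deviations. This is a customary form of evidence for computational hardness [13]. It is not a lower bound for all polynomial-time algorithms. Related obstructions caused by components of small weight appear in [4, 7].

## Appendix A. Proofs

### A.1. Proof of Theorem 2.1

#### A.1.1. Comparison through cell moments

The first lemma is analogous to the moment comparison lemma of [16, 19]. It allows vector weights and arbitrary centers.

**Lemma A.1.** *Let $m\le3k$ and $g(x)=\sum_{j=1}^{2k}\phi(x-a_j)b_j$, where $a_j\in\mathbb R^m$ and the $b_j$ belong to a Euclidean space. Then*
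$$\int|g|\le2\sum_c\Big|\int_cg\Big|.$$

*Proof.* We use a Bernstein inequality for shifted Gaussians. Its sharp form is due to Erdélyi [10]. We prove a cruder form, using the shift-invariance argument of [3].

Let $g_0$ be a nonzero real linear combination of $K$ translates of the univariate $\phi$. Write $g_0(t)=e^{-t^2/2}f(t)$, where $f$ belongs to the span $\mathcal E$ of $K$ real exponentials. The squares of an orthonormal basis of $\mathcal E$ in $L^2[-\frac12,\frac12]$ sum to at most $K$ at some point $t_0$ of this interval. Thus
$$\tilde f(t_0)^2\le K\int_{-1/2}^{1/2}\tilde f^2\qquad\text{for all }\tilde f\in\mathcal E.$$
Taking $\tilde f=f(\cdot-t_0)$ gives
$$g_0(0)^2\le K\int_{-1}^1f^2\le eK\|g_0\|_\infty\|g_0\|_1.$$
The same applies to every translate of $g_0$, so $\|g_0\|_\infty\le eK\|g_0\|_1$.

The function $e^{t^2/2}g_0'(t)$ is a sum of at most $K$ exponentials with affine coefficients. By Rolle's theorem it has at most $2K-1$ real zeros. Hence $g_0$ has at most $2K$ monotone pieces, and
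$$\|g_0'\|_1\le4K\|g_0\|_\infty\le11K^2\|g_0\|_1.$$

Apply this with $K=2k$ to $\langle g,\xi\rangle$ on each line parallel to the $l$th axis. Integrate over these lines and average over a standard Gaussian vector $\xi$. This gives $\int|\partial_lg|\le44k^2\int|g|$.

Let $\bar g_c$ be the average of $g$ over the cell $c$. Averaging one coordinate at a time shows that $\int_c|g-\bar g_c|\le h\sum_l\int_c|\partial_lg|$. Therefore
$$\int|g|\le\sum_c\Big|\int_cg\Big|+132k^3h\int|g|.$$
Since $132k^3h<1/2$, the lemma follows. ∎

Although there are infinitely many cells, their effective number depends only on $k$. In one dimension, comparison with $\int\sqrt\phi$ gives $\sum_c\sqrt{\Phi_a(c)}\le Ch^{-1/2}$. Taking products, we obtain a number $s=(Ck)^{9k/2}$ such that
$$\sum_c\sqrt{\Phi_a(c)}\le s,\qquad\sum_c\sqrt{P_\rho(c)}\le\sqrt k\,s.\tag{A.1}$$
These bounds hold in every dimension $m\le3k$, for every $a$ and every $k$-atomic $\rho$.

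#### A.1.2. The spectral projection

We use two standard facts about a matrix $Z$ with independent standard normal entries [11, 17].

- If $Z$ is $n\times d$ with $n\ge d$, then $\mathsf E\|Z^\top Z/n-I\|\le C\sqrt{d/n}$.
- If $Z$ has $d$ rows and $B$ is deterministic, then $\mathsf E\|ZB\|\le\sqrt d\,\|B\|+\|B\|_F$.

**Lemma A.2.** *Let $k<d\le n$, and let $X_i=U_i+Z_i$ with independent standard normal $Z_i$. Suppose the $U_i$ are deterministic and span a space of dimension at most $k$. If $V'$ is spanned by the $k$ leading eigenvectors of $\sum_iX_iX_i^\top$, then*
$$\mathsf E\,\frac1n\sum_i|\Pi_{V'}^\perp U_i|^2\le Ck\sqrt{d/n}.$$

*Proof.* Write the $n\times d$ data matrix as $X=U+Z$, and let $P$ project onto the column space of $U$. Put
$$\eta_1=\|Z^\top Z/n-I\|,\qquad \eta_2=\|PZ\|^2/n.$$
Since $PZ$ has the norm of a Gaussian matrix with at most $k$ rows, $\mathsf E\eta_2\le Cd/n$. Hence $\mathsf E(\eta_1+\eta_2)\le C\sqrt{d/n}$.

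For a unit vector $v$,
$$\frac{|Xv|^2}n=\frac{|Uv|^2+2\langle Uv,PZv\rangle+|Zv|^2}n\ge\frac{|Uv|^2}{2n}+1-\eta_1-2\eta_2.$$
The kernel of $U$ has codimension at most $k$. By the Courant–Fischer formula, the $(k+1)$th largest eigenvalue of $X^\top X/n$ is therefore at most $1+\eta_1$. It follows that $|Uv|^2/n\le4(\eta_1+\eta_2)$ for every unit $v\perp V'$. Since $U\Pi_{V'}^\perp$ has rank at most $k$, its squared Frobenius norm is at most $4kn(\eta_1+\eta_2)$. ∎

#### A.1.3. Proof of the theorem

We may assume $d>3k$ and $ks\le\sqrt n$, since otherwise the claim is trivial. Let $u_j$ and $v_j$ be the frequencies of the latent label $j$ in batches 1 and 2. Then $\mathsf E\|u-w\|_1$ and $\mathsf E\|v-w\|_1$ are at most $\sqrt{k/n}$. Put
$$a_j=\Pi_{V_1}\theta_j,\qquad b_j=\Pi_{V_1}^\perp\theta_j,\qquad e_j=\Pi_V^\perp\theta_j=\Pi_V^\perp b_j.$$
Apply Lemma A.2 to each of the two batches, conditionally on the labels. Since $V_2\subset V$, we obtain
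$$\mathsf E\sum_ju_j|b_j|^2+\mathsf E\sum_jv_j|e_j|^2\le Ck\sqrt{d/n}.\tag{A.2}$$

*Linearization.* Use coordinates $(x,y)\in V_1\times V_1^\perp$, and let $\psi_e(y)=\langle y,e\rangle\phi(y)$. We have $\|\psi_e\|_1\le|e|$, and the derivative along a vector $z$ satisfies $\|\partial_z\psi_e\|_1\le2|z||e|$. Consequently,
$$\|\psi_e(\cdot-z)-\psi_e\|_1\le2|e|\min(1,|z|).$$
Moreover,
$$\phi(y-b_j)-\phi(y-b_j+e_j)=\int_0^1\psi_{e_j}(y-b_j+te_j)\,dt,$$
and $|b_j-te_j|\le|b_j|$ because $e_j$ is an orthogonal projection of $b_j$. The left side therefore differs from $\psi_{e_j}$ in $L^1$ by at most
$$2|e_j|\min(1,|b_j|)\le|e_j|^2+\min(1,|b_j|^2).$$

Multiply by $v_j\phi(x-a_j)$ and sum over $j$. The linear terms add up to $\langle y,g(x)\rangle\phi(y)$, where
$$g(x)=\sum_jv_j\phi(x-a_j)e_j.$$
Replacing the weights $v$ by $w$ in both mixtures costs at most $2\|v-w\|_1$. Also, $\sum_jv_j\min(1,|b_j|^2)\le\sum_ju_j|b_j|^2+\|u-v\|_1$. Hence
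$$2\,\mathrm{TV}(P_\nu,P_{\nu_V})\le\int|g|+\sum_jv_j|e_j|^2+\sum_ju_j|b_j|^2+\|u-v\|_1+2\|v-w\|_1.\tag{A.3}$$
In view of (A.2), it remains to bound $\mathsf E\int|g|$.

*The matrix of cell moments.* Let $\hat p_{jc}$ be the fraction of batch 2 that has label $j$ and falls in cell $c$. Then $\hat G=G+\Xi$, where
$$G_c=t_c^{-1/2}\sum_j\hat p_{jc}b_j.$$
In particular, $G$ has rank at most $k$.

Condition on batch 1, on the labels of batch 2, and on the projections of batch 2 onto $V_1$. The columns of $\Xi$ are then independent centered Gaussian vectors in $V_1^\perp$, with covariances $\hat p_c(nt_c)^{-1}I$. The weights $t_c$ were chosen so that
$$\frac{\hat p_c}{t_c}\le1,\qquad\sum_c\frac{\hat p_c}{t_c}\le S^2,\qquad\sum_ct_c=2.$$
The conditional expectation of $\|\Xi\|$ is thus at most $(\sqrt d+S)/\sqrt n$. By Jensen's inequality and (A.1), $\mathsf ES\le\sqrt k\,s$. Hence
$$\mathsf E\|\Xi\|\le\frac{\sqrt d+\sqrt k\,s}{\sqrt n}.\tag{A.4}$$

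The $(k+1)$th singular value of $\hat G$ is at most $\|\Xi\|$, so $\|\Pi_{V_3}^\perp G\|\le2\|\Xi\|$. As $V_3\subset V$ and $G$ has rank at most $k$, we get $\|\Pi_V^\perp G\|_F\le2\sqrt k\,\|\Xi\|$. The Cauchy–Schwarz inequality now gives
$$\sum_c\Big|\sum_j\hat p_{jc}e_j\Big|=\sum_c\sqrt{t_c}\,|\Pi_V^\perp G_c|\le3\sqrt k\,\|\Xi\|.\tag{A.5}$$

*From empirical to population cell moments.* Let
$$\Delta_j=\sum_c|\hat p_{jc}-v_j\Phi_{a_j}(c)|,$$
where the sum runs over all cells. Given batch 1 and the labels of batch 2, the variable $\hat p_{jc}$ has mean $v_j\Phi_{a_j}(c)$ and variance at most $v_j\Phi_{a_j}(c)/n$. By Minkowski's inequality and (A.1), the conditional expectation of $\Delta_j^2$ is at most $v_js^2/n$.

Lemma A.1 and (A.5) yield
$$\int|g|\le6\sqrt k\,\|\Xi\|+2\sum_j|e_j|\Delta_j\le6\sqrt k\,\|\Xi\|+\sum_jv_j|e_j|^2+\sum_{j:\,v_j>0}\frac{\Delta_j^2}{v_j}.$$
This inequality holds for every realization, so the dependence of $e_j$ on batch 2 causes no difficulty. Taking expectations and using (A.2) and (A.4), we find
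$$\mathsf E\int|g|\le Ck\sqrt{\frac dn}+\frac{Cks}{\sqrt n}+\frac{ks^2}n.$$
Since $s\le\sqrt n$ and $ks\le(Ck)^{5k}$, substitution in (A.3) completes the proof. ∎

### A.2. Proof of Theorem 2.2

*Risk.* Condition on $V$. The projections of batch 3 are independent draws from the mixture on $V$ with mixing distribution $\nu_V\in\mathcal M_k(R)$. With probability at least $1-1/n$, all their noise vectors have norm at most $\sqrt{3k}+2\sqrt{\log n}$. At most $L$ cells are then occupied. The fallback output $\delta_0$ therefore contributes at most $1/n$ to the risk.

If $B$ is binomial with mean $\lambda>0$, splitting at $B=\lambda/2$ gives
$$\mathsf E\big[(B-\lambda)^2B^{-1/2};\,B\ge1\big]\le\sqrt{2\lambda}+\lambda^2e^{-\lambda/8}\le C\sqrt\lambda.$$
Put $S'=\sum_c\sqrt{\hat q_c}$. Applying this bound to each $n\hat q_c$ and using (A.1), we obtain
$$\mathsf E\,Q(\nu_V)\le\frac{C\sqrt k\,s}n,\qquad\mathsf ES'\le\sqrt k\,s.\tag{A.6}$$

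The mass that $P_\rho$ gives to the empty cells equals $\sum_{\hat q_c>0}(\hat q_c-P_\rho(c))$. Thus, by the Cauchy–Schwarz inequality,
$$\sum_c|P_\rho(c)-\hat q_c|\le2\sum_{\hat q_c>0}|P_\rho(c)-\hat q_c|\le2\sqrt{S'Q(\rho)}.$$
Apply this to $\hat\nu_R$ and to $\nu_V$, and then apply Lemma A.1 to the difference of their densities on $V$. Outside the fallback event, this gives
$$\mathrm{TV}(P_{\hat\nu_R},P_{\nu_V})\le4\sqrt{S'\{Q(\nu_V)+1/n\}}.$$
By (A.6) and the Cauchy–Schwarz inequality,
$$\mathsf E\big[\mathrm{TV}(P_{\hat\nu_R},P_{\nu_V})\mid V\big]\le\frac{C\sqrt k\,s}{\sqrt n}.\tag{A.7}$$
Together with Theorem 2.1, this proves (2.1).

*Running time.* Steps 1 and 2, and the sorting of observations into cells, cost $O(nd^2+nk\log n)$. In Step 3 there are at most $L\le(2k\log n)^{Ck}$ occupied cells, and
$$|Q(\rho)-Q(\rho')|\le2\sqrt n\sum_{\hat q_c>0}|P_\rho(c)-P_{\rho'}(c)|.$$

Suppose first that $R=\infty$. A Gaussian centered at distance at least $r_0=C\sqrt{k+\log n}$ from the occupied cells gives them total mass at most $n^{-10}$. Moving all such atoms to distance exactly $r_0$ changes $Q$ by at most $n^{-8}$. We may therefore confine the atoms to a known list of $(2k\log n)^{Ck}$ unit cubes. For finite $R$, we use instead at most $(2R+2)^{3k}$ unit cubes covering the ball.

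Enumerate all assignments of the $k$ atoms to these cubes. For an interval $J$, the $\ell$th derivative of $a\mapsto\Phi_a(J)$ is bounded by $\sqrt{\ell!}$. Taylor expansion in each coordinate therefore approximates $Q$ to within $n^{-8}$ by a polynomial of degree $O(k\log(kn))$ in at most $3k^2+k$ variables. The constraints on the atoms and weights are $O(k^2)$ convex inequalities of degree at most two.

Feasibility of $a$ polynomial inequalities of degree at most $b$ in $p$ real variables can be decided in $(ab)^{O(p)}$ operations [20]. Bisect first on the objective value and then on each coordinate, and project the resulting point onto the constraint set. This gives a minimizer to the required accuracy. Summing over the assignments gives the stated running time. ∎

*Proof of Remark 2.* Run Step 3 once for each number of atoms up to $k$. Outside the fallback event, the penalized estimator satisfies $Q(\hat\nu_R)\le Q(\nu_V)+3k\sqrt d/n$. The additional risk is at most
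$$C\big(k^{3/2}s\sqrt d/n\big)^{1/2}\le C\big(\sqrt d+k^{3/2}s\big)/\sqrt n,$$
which is absorbed in (2.1). If the estimator has more atoms than $\nu$, comparison with $\nu_V$ forces $Q(\nu_V)\ge\sqrt d/n$. Markov's inequality and (A.6) bound the probability of this event. ∎

### A.3. Proof of Theorem 2.3

In this subsection, $\lesssim$ hides constants depending only on $k$ and $R$. For $\nu,\nu'\in\mathcal M_k(R)$, define
$$\delta(\nu,\nu')=\max_{1\le\ell\le2k-1}\ \sup_{|z|=1}\Big|\int\langle z,\theta\rangle^\ell\,(\nu-\nu')(d\theta)\Big|.$$
The equivalence of Hellinger distance and moment distance is due to [9]. We need the following version, which also involves total variation.

**Lemma A.3.** *For $R<\infty$ and $\nu,\nu'\in\mathcal M_k(R)$,*
$$H(P_\nu,P_{\nu'})\lesssim\delta(\nu,\nu')\lesssim\mathrm{TV}(P_\nu,P_{\nu'}).$$

*Proof.* Let $\sigma$ be a one-dimensional projection of $\nu-\nu'$, with moments $m_\ell$. Put $\delta_\sigma=\max_{\ell\le2k-1}|m_\ell|$. A monic polynomial of degree at most $2k$, with roots in $[-R,R]$, vanishes on the support of $\sigma$. The resulting linear recurrence for the moments gives
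$$|m_\ell|\le B^\ell\delta_\sigma\quad\text{for all }\ell,\qquad B=(1+R)^{2k}.\tag{A.8}$$

In terms of the Hermite polynomials, $\sigma*\phi=\phi\sum_\ell m_\ell\mathrm{He}_\ell/\ell!$. Consider all sequences with $|m_\ell|\le B^\ell$ and $\max_{\ell\le2k-1}|m_\ell|=1$. They form a compact set in the product topology. On this set the Hermite series converges uniformly in $L^2(\phi)$, and its sum is nonzero by orthogonality. Its $L^1(\phi)$ norm therefore has a positive minimum. Thus $\delta_\sigma\lesssim\|\sigma*\phi\|_1$. Projection does not increase total variation, which proves the second inequality.

For the first inequality, translate both distributions so that $\nu'$ has mean zero. This at most doubles $R$ and changes $\delta$ by a bounded factor. Restrict to the span of the atoms, which has dimension at most $2k$. By Jensen's inequality, the density of $P_{\nu'}$ is at least $e^{-2R^2}\phi$. With $T_\ell=\int\theta^{\otimes\ell}\,d(\nu-\nu')$, it follows that
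$$H^2\le e^{2R^2}\int\frac{((\nu-\nu')*\phi)^2}\phi=e^{2R^2}\sum_{\ell\ge1}\frac{\|T_\ell\|_F^2}{\ell!}.$$
By polarization and (A.8) with radius $2R$, each of the at most $(2k)^\ell$ entries of $T_\ell$ is bounded by $\{e(1+2R)^{2k}\}^\ell\delta$. The series is therefore $\lesssim\delta^2$. ∎

Both $\hat\nu_R$ and $\nu$ belong to $\mathcal M_k(R)$, so Theorem 2.3 follows from Lemma A.3 and Theorem 2.2. ∎

### A.4. Proof of Theorem 2.4

Constants may now also depend on $\gamma$ and $\omega$. Put $p=2(k-k_0)+1$.

We use the following form of [19, Proposition 4]. Suppose two distributions on $[-R,R]$ have together at most $2k$ atoms, and each atom is at distance at least $\gamma'$ from all but at most $p'\ge1$ of the others. Then
$$W_1\le C_{k,R,\gamma'}\,\delta^{1/p'}.\tag{A.9}$$
As in the proof of [16, Theorem 2.3], we first use the global bound to locate the atoms and then apply the local bound.

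**Lemma A.4.** *If $\nu\in\mathcal M_{k,k_0,\gamma,\omega}(R)$ and $\nu'\in\mathcal M_k(R)$, then*
$$W_1(\nu,\nu')\lesssim\mathrm{TV}(P_\nu,P_{\nu'})^{1/p}.$$

*Proof.* Choose a unit vector $z$ uniformly in the span of the at most $2k$ atoms. By a union bound, with positive probability $|\langle z,x-y\rangle|\ge c_k|x-y|$ for all pairs of atoms, where $c_k>0$ depends only on $k$. Projection onto such a $z$ preserves $W_1$ and the separation up to the factor $c_k$, and does not increase total variation. It thus suffices to treat $d=1$.

If $W_1(\nu,\nu')\ge\gamma\omega/4$, then (A.9) with $p'=2k-1$ gives $\delta\gtrsim1$. The claim follows from Lemma A.3 and $W_1\le2R$.

Otherwise, each of the $k_0$ separated atoms of $\nu$ is within distance less than $\gamma/4$ of an atom of $\nu'$. Both distributions then have $k_0$ atoms at mutual distances at least $\gamma/2$. An open interval of radius $\gamma/4$ consequently contains at most $k-k_0+1$ atoms of each. So (A.9) applies with $\gamma'=\gamma/4$ and $p'=p$, and Lemma A.3 finishes the proof. ∎

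*Upper bound.* If $k_0=k$, then $p=1$, and Lemma A.4 with Theorem 2.2 gives the result.

For $k_0<k$, let $\eta=\sum_jw_j|e_j|^2$, with $e_j=\Pi_V^\perp\theta_j$ as before. By (A.2) and $|e_j|\le R$, we have $\mathsf E\eta\lesssim\sqrt{d/n}$. Hence
$$\mathsf E\,W_1(\nu,\nu_V)\le\mathsf E\sqrt\eta\lesssim(d/n)^{1/4}.$$
On the event $\eta\le\omega\gamma^2/16$, projection moves each of the separated atoms by at most $\gamma/4$. Thus $\nu_V\in\mathcal M_{k,k_0,\gamma/2,\omega}(R)$. By Markov's inequality, the complementary event has probability $\lesssim\sqrt{d/n}$. Lemma A.4, Jensen's inequality and (A.7) now give
$$\mathsf E\,W_1(\hat\nu_R,\nu_V)\lesssim n^{-1/(2p)}+\sqrt{d/n}.$$
The triangle inequality proves the upper bound.

*Lower bound.* Let $k'=k-k_0+1$. For $k'\ge2$, the minimax $W_1$ rate over $\mathcal M_{k'}(R/2)$ is $(d/n)^{1/4}+n^{-1/(4k'-2)}$, by [9, Theorem 1.1]. For $k'=1$ it is the Gaussian mean rate $\sqrt{d/n}$. In both cases it equals $\epsilon_{n,d}$. Every member of this class has an atom of mass at least $1/k$, which settles the case $k_0=1$.

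For $k_0\ge2$, fix a unit vector $z$. Let $\nu_0$ be uniform on the points $(R/2+jR/(2k))z$, $1\le j<k_0$. For every $\rho\in\mathcal M_{k'}(R/2)$, the distribution $(\nu_0+\rho)/2$ belongs to $\mathcal M_{k,k_0,\gamma,\omega}(R)$. Samples from its mixture can be simulated from samples of $P_\rho$. By Kantorovich duality, the map $\rho\mapsto(\nu_0+\rho)/2$ multiplies $W_1$ by exactly $1/2$. The lower bound therefore transfers. ∎

### A.5. Proof of Theorem 3.1

Let $q=\lfloor(k-1)/2\rfloor$ and $w=\sqrt{d/n}/(4r)$. Draw $\theta_1,\dots,\theta_q$ independently and uniformly from $\{\pm\sqrt{r/d}\}^d$, and set
$$\nu=(1-qw)\delta_0+\frac w2\sum_{j=1}^q(\delta_{\theta_j}+\delta_{-\theta_j}).$$

*Distances.* Let $B=\{x:\max_j|\langle x,\theta_j\rangle|>r/2\}$. Then $\Phi_0(B)\le2qe^{-r/8}$ and $\Phi_{\pm\theta_j}(B)\ge1-e^{-r/8}$.

In case (a), these bounds give $P_\nu(B)-\Phi_0(B)\ge qw/2$. In case (b), they give $P_\nu(B)\ge qw/2$ and $\Phi_0(B)\le2q/n$. Since $nw\to\infty$, we get $H^2\ge qw/4$ for large $d$. This proves the two distance bounds.

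*Low-degree norm.* Let $D=\lfloor\sqrt d\rfloor$, and let $\Lambda$ be the likelihood ratio of the two hypotheses. Write $\Lambda^{\le D}$ for its $L^2$ projection, under the null, onto polynomials of degree at most $D$. By the Cauchy–Schwarz inequality, it suffices to show that $\|\Lambda^{\le D}\|_2^2\le2^{q^2/2}+o(1)$.

Take an independent copy $(\theta_l')$ of the centers. By the Hermite expansion, $\|\Lambda^{\le D}\|_2^2=\mathsf E\,T$, where $T$ is the sum of the coefficients of degree at most $D$ in
$$F(z)=\Big(1+w^2\sum_{j,l}\{\cosh(z\langle\theta_j,\theta_l'\rangle)-1\}\Big)^n.$$
All coefficients are nonnegative, so $T\le z^{-D}F(z)$ for $0<z\le1$.

Put $\xi_{jl}=\sqrt d\,\langle\theta_j,\theta_l'\rangle/r$ and choose $z=\min(1,\sqrt{8D}/|\xi|)$. For large $d$ we have $8Dr^2\le d$, so every argument of $\cosh$ lies in $[-1,1]$. There $\cosh x-1\le x^2$, which gives $F(z)\le\exp(z^2|\xi|^2/16)$. Also $z^{-D}\le\exp(|\xi|^2/16)$ and $|\xi|^2\le q^2d$. Hence
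$$T\le\min\big\{e^{|\xi|^2/8},\ (eq^2d)^{D/2}\big\}.\tag{A.10}$$

By Hoeffding's inequality, the Gram matrix of the vectors $\theta_l'/\sqrt r$ has norm at most 2, except on an event of probability at most $q^2e^{-d/(2q^2)}$. By the second bound in (A.10), that event contributes $o(1)$ to $\mathsf E\,T$.

Outside it, $\mathsf E[e^{\langle\lambda,\xi\rangle}\mid\theta']\le e^{|\lambda|^2}$ for all $\lambda\in\mathbb R^{q^2}$. With an independent standard Gaussian vector $\zeta\in\mathbb R^{q^2}$, we conclude that
$$\mathsf E\big[e^{|\xi|^2/8}\mid\theta'\big]=\mathsf E\big[e^{\langle\zeta,\xi\rangle/2}\mid\theta'\big]\le\mathsf E\,e^{|\zeta|^2/4}=2^{q^2/2}.$$
This completes the proof. ∎
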